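# Testing for No Three-Factor Interaction with Fewer Observations than Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed to test for the absence of three-factor interaction in a large sparse contingency table whose cell probabilities are of comparable size. For an $I\times J\times K$ table with $I\le J\le K$ and $N=IJK$ cells, detecting a departure of size $\varepsilon$ requires a sample of order
$$\sqrt N/\varepsilon^2+N^{1/4}K^{1/2}/\varepsilon ,$$
and a polynomial-time test attains this order for every shape of table. In a $k\times k\times k$ table, order $k^{3/2}$ observations thus suffice for fixed $\varepsilon$, although the null model has about $3k^2$ parameters and cannot be estimated consistently. When $K=o(IJ)$ and the sample size $n$ satisfies $n/\sqrt N\to\infty$, a version of the test has a standard normal null limit. It then has the same local minimax power as the best test that knows the null table. We also give an upper bound for general hierarchical log-linear models.

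**Keywords:** log-linear model, sparse contingency table, minimax testing, nuisance parameter, U-statistic.

## 1. Introduction

When three categorical variables are recorded together, a basic question is whether the association between two of them changes with the third. The hypothesis that it does not goes back to Bartlett (1935) and defines the simplest non-decomposable log-linear model. Classical tests fit the model and compare fitted with observed counts. In a large sparse table, however, most entries of the two-way margins can be zero. The maximum likelihood estimate then fails to exist (Fienberg and Rinaldo, 2012), and it is unclear whether the hypothesis can be tested at all.

To state the problem, let $\mathscr X=[I]\times[J]\times[K]$ with $2\le I\le J\le K$, and set $N=IJK$. We observe independent counts
$$Y(x)\sim\mathrm{Poisson}\{nf(x)/N\},\qquad x\in\mathscr X,$$
and call $n$ the sample size. The unknown table $f$ lies in $\mathscr M_B=\{f:1/B\le f\le B\}$ for a fixed known $B>1$. Thus expected counts are of comparable size, but they may all tend to zero. Let $\mathscr N$ be the set of positive tables of the form $a(i,j)\,b(i,z)\,c(j,z)$. We wish to test
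$$\mathscr H_0:\ f\in\mathscr N$$
against tables at distance at least $\varepsilon$ from $\mathscr N$. The three factors need not have any smoothness, sparsity or low-rank structure. Three shapes of table illustrate the problem.

**Example 1: Three large classifications.** Take $I=J=K=k$, as for flows classified by origin, destination and product. The null allows an arbitrary effect for each pair of categories and has about $3k^2$ parameters.

**Example 2: Homogeneity of odds ratios.** Take $I=J=2$. The null states that $K$ strata share a common odds ratio.

**Example 3: Additivity of a logit.** Take $I=2$ and $J=K=k$. The null states that the log odds of a binary response is additive in two factors whose joint distribution is unknown.

Our main result is that the minimax sample size has order
$$n^*(\varepsilon)=\frac{\sqrt N}{\varepsilon^2}+\frac{N^{1/4}K^{1/2}}{\varepsilon}.\tag{1}$$
The first term is the cost of testing a fully specified table (Paninski, 2008). For fixed $\varepsilon$, the ratio of $n^*(\varepsilon)$ to the number of parameters is $O(K^{-1/4})$, whatever the shape of the table.

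Sparse tables have a long literature. Morris (1975) obtained limit laws under a simple null. Haberman (1977) allowed small expected counts while restricting the growth of the number of parameters, and Koehler (1986) treated models with closed-form estimates, which excludes $\mathscr H_0$. Exact conditional tests are available (Diaconis and Sturmfels, 1998), but we know of no power guarantee for them in our regime. Muris and Pakel (2025) and Resende et al. (2025) study sparse arrays with pairwise effects, with the aim of estimating a regression coefficient.

Balakrishnan and Wasserman (2018) identify both minimax theory and non-conservative calibration for composite multinomial nulls as open. The general approach of Acharya et al. (2015) first learns the null distribution, which here takes at least of order $JK$ observations. Faster tests are known for independence (Diakonikolas and Kane, 2016) and conditional independence (Canonne et al., 2018), without a bound on the cell probabilities. The latter work is the closest to ours, and we borrow its use of a quartic statistic and of moment matching within strata. Both of these hypotheses express the table explicitly through its margins, whereas $\mathscr H_0$ does not. To our knowledge, no earlier test of $\mathscr H_0$ has guaranteed power in Example 1 with $o(k^2)$ observations.

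Our approach is to write a null table as the product of its three margins and a correction factor. The margins cannot be estimated consistently, but they have unbiased estimators. The correction factor depends nonlinearly on the table, but it can be estimated accurately. We estimate the squared norm of the resulting residual by a second-order statistic, as in Robins et al. (2008). We also use the principle, exploited by Luedtke et al. (2019), that a squared discrepancy has no first-order term under the null. The error in the correction factor therefore enters only through its square.

Section 2 describes the residuals and their nuisance parameters. Section 3 presents the test and its null behavior, and Section 4 establishes its optimality. Section 5 treats other hierarchical models, Section 6 returns to the examples, and Section 7 concludes. Appendix A contains three auxiliary lemmas, and Appendix B contains the remaining proofs.

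## 2. Properties of the model

### 2.1 Definitions

Let $\mathsf A$ denote the average over all cells. Set $\langle g,h\rangle=\mathsf A(gh)$, $\|g\|^2=\mathsf A(g^2)$ and $\|g\|_1=\mathsf A|g|$. For a set $F$ of coordinates, $N_F$ is the number of values of $x_F$, and $\mathsf A_Fg$ is the function of $x_F$ obtained by averaging $g$ over the other coordinates.

Let $\mathscr F=\{12,13,23\}$, and let $V$ be the space of sums $\sum_{F\in\mathscr F}u_F(x_F)$, so that $\mathscr N=\exp V$. We write
$$f_F=\mathsf A_Ff,\qquad M=\prod_{F\in\mathscr F}f_F,\qquad d(f)=\inf_{h\in\mathscr N}\|f-h\|,\qquad L=4\log B.$$
The distance $d_1(f)\le d(f)$ is defined in the same way with $\|\cdot\|_1$. The level $\alpha\in(0,1/2)$ is fixed. Unless stated otherwise, constants in $\lesssim$ depend only on $B$ and $\alpha$.

Assigning observations at random to groups yields independent Poisson tables whose sample sizes add up to $n$. We call these *subsamples*. A subsample $Y'$ of size $\nu$ gives the unbiased estimator $\hat f=NY'/\nu$, with margins $\hat f_F=\mathsf A_F\hat f$.

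### 2.2 Two residuals that vanish under the null

For $s\in\mathscr N$, define
$$h_s=f-sM.$$
For a function $\theta(i,j)$ with $|\theta|\le L$, put $g=fe^{-\theta}$ and define
$$h_\theta=g\,\mathsf A_3g-(\mathsf A_{13}g)(\mathsf A_{23}g).$$
Set $s_0=f/M$ and $\theta_0=(\mathrm{Id}-\mathsf A_1)(\mathrm{Id}-\mathsf A_2)\mathsf A_{12}\log f$. Both $|\log s_0|$ and $|\theta_0|$ are at most $L$.

**Lemma 1 (Residuals).** *For every $f\in\mathscr M_B$ and all $s$ and $\theta$ as above, $\|h_s\|\ge d(f)$ and $\|h_\theta\|\gtrsim d(f)$. Under $\mathscr H_0$, we have $s_0\in\mathscr N$, $\|h_s\|\lesssim\|s-s_0\|$ and $\|h_\theta\|\lesssim\|\theta-\theta_0\|$.*

A poor choice of $s$ or $\theta$ therefore cannot hide an alternative. Accuracy is needed only under the null.

### 2.3 Estimation of the nuisance parameters

To see why $s_0$ is estimable, suppose that $f=abc$. Then $f_{12}=a\,\mathsf A_{12}(bc)$, so
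$$1/s_0=\mathsf A_{12}(bc)\,\mathsf A_{13}(ac)\,\mathsf A_{23}(ab).$$
Each factor on the right is a normalized matrix product, in which sampling errors in individual entries are averaged out.

**Proposition 1 (Nuisance estimation).** *The following estimators can be computed in polynomial time from a sample of size $n$.*

*(a) If $K\le IJ$, there is an estimator $\hat s\in\mathscr N$ with $|\log\hat s|\le12L$ such that, under $\mathscr H_0$,*
$$E\|\hat s-s_0\|^2\lesssim K/n+N/n^2.$$

*(b) If $K>IJ$, there is an estimator $\hat\theta$ with $|\hat\theta|\le L$ such that, under $\mathscr H_0$,*
$$E\|\hat\theta-\theta_0\|^2\lesssim IJ/n+N/n^2.$$

In both cases the bound is $\lesssim\sqrt N/n$ once $n\ge\sqrt N$. The first estimator is related to iterative proportional fitting (Deming and Stephan, 1940), and the second to the estimator of Mantel and Haenszel (1959). Both are given explicitly in Appendix B.

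## 3. Proposed test: formulation and inference under the null

### 3.1 Formulation of the test

Use a subsample of size $n/2$ to compute the estimator of Proposition 1. Split the rest into eight subsamples of size $n/16$. From the first four, form
$$\hat h=\begin{cases}\hat f^{(1)}-\hat s\,\hat f^{(2)}_{12}\hat f^{(3)}_{13}\hat f^{(4)}_{23},&K\le IJ,\\[2pt] \hat g^{(1)}\mathsf A_3\hat g^{(2)}-(\mathsf A_{13}\hat g^{(3)})(\mathsf A_{23}\hat g^{(4)}),&K>IJ,\end{cases}$$
where $\hat g^{(l)}=\hat f^{(l)}e^{-\hat\theta}$. Form $\hat h'$ in the same way from the last four. Given the nuisance estimate, $T_n=\langle\hat h,\hat h'\rangle$ is unbiased for $\|h_{\hat s}\|^2$ or $\|h_{\hat\theta}\|^2$. We reject when
$$T_n>\frac{3v_n}{\alpha},\qquad v_n=C_B\Big(\frac{\sqrt N}{n}+\frac{K\sqrt N}{n^2}\Big).\tag{2}$$

**Theorem 1 (Level in finite samples).** *There is a constant $C_B$, depending only on $B$, such that for all $I,J,K$ and all $n\ge\sqrt N$, test (2) has level $\alpha$ over $\mathscr N\cap\mathscr M_B$.*

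### 3.2 An asymptotically exact cutoff

The cutoff in (2) is conservative. It can be replaced by a normal quantile along sequences for which
$$\tau_n=K/\sqrt N+\sqrt N/n\longrightarrow0,\tag{3}$$
that is, $K=o(IJ)$ and $n/\sqrt N\to\infty$.

Put $\pi_n=\tau_n^{1/4}$ and set aside seven subsamples of size $\pi_nn/7$. Use one to compute $\hat s$. Use the other six to form two conditionally independent copies $\hat p_1,\hat p_2$ of $\hat s\hat f_{12}\hat f_{13}\hat f_{23}$, taking each margin from its own subsample. Let $Y_0$ be the remaining subsample, of size $n_0=(1-\pi_n)n$. With $\mu=n_0/N$ and $\hat f=Y_0/\mu$, define
$$U_n=\langle\hat f-\hat p_1,\hat f-\hat p_2\rangle-\frac{\mathsf A\hat f}{\mu},\qquad S_n^2=\frac{\mathsf A\{Y_0(Y_0-1)\}}{\mu^2},\qquad Z_n=\frac{n_0U_n}{\sqrt{2N}\,S_n},$$
with $Z_n=0$ if $S_n=0$.

**Theorem 2 (Asymptotic distribution under $\mathscr H_0$).** *Under (3), $Z_n$ converges in distribution to a standard normal variable along every sequence of tables in $\mathscr N\cap\mathscr M_B$.*

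## 4. Behavior under the alternative

### 4.1 The minimax sample size

**Theorem 3 (Matching bounds).** *There are $c,C,\varepsilon_0>0$, depending only on $B$ and $\alpha$, such that the following hold for all $2\le I\le J\le K$ and $0<\varepsilon\le\varepsilon_0$.*

*(a) If $n\ge Cn^*(\varepsilon)$, test (2) has power at least $1-\alpha$ at every $f\in\mathscr M_B$ with $d(f)\ge\varepsilon$.*

*(b) If $n\le cn^*(\varepsilon)$, every test of level $\alpha$ over $\mathscr N\cap\mathscr M_B$ has power less than $1-\alpha$ at some $f\in\mathscr M_B$ with $d_1(f)\ge\varepsilon$.*

Since $d_1\le d$, the order (1) is sharp for both distances. Not knowing the null table costs only a constant factor precisely when $K\lesssim IJ/\varepsilon^4$.

**Remark 1.** The same order holds for multinomial sampling from $f/N$, with $\mathsf Af=1$, and total variation distance. Each sampling scheme can simulate the other, with arbitrarily small failure probability, after the sample size is changed by a constant factor. All tables used for (b) have $\mathsf Af=1$. Finally, $\|f-h/\mathsf Ah\|_1\le2\|f-h\|_1$ when $\mathsf Af=1$, so normalizing the model changes $d_1$ by at most a factor of two.

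### 4.2 Power under local alternatives

Let $\Phi$ be the standard normal distribution function, and put $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 4 (Exact local minimax power).** *Suppose that (3) holds.*

*(a) Along every sequence of tables $f\in\mathscr M_B$,*
$$P_f(Z_n>z_\alpha)\ge\Phi\Big(\frac{n\,d(f)^2}{\sqrt{2N}\,\|f\|}-z_\alpha\Big)-o(1).$$

*(b) Let $f_n\in\mathscr N\cap\mathscr M_{B'}$ with $B'<B$, and suppose that $n\varepsilon_n^2/(\sqrt{2N}\|f_n\|)\to c\in(0,\infty)$. Consider any tests whose rejection probability at $f_n$ is at most $\alpha+o(1)$. Their smallest power over*
$$\{f\in\mathscr M_B:\ d(f)\ge\varepsilon_n,\ \|f-f_n\|\le2\varepsilon_n\}$$
*is at most $\Phi(c-z_\alpha)+o(1)$.*

The tests in (b) may use knowledge of $f_n$. By (a), the test based on $Z_n$ attains their bound without that knowledge.

## 5. Other hierarchical models

Now consider a table with $m$ coordinates. Let $\mathscr F$ be any collection of $q\ge2$ subsets of $[m]$, none contained in another. The definitions of $V$, $\mathscr N$, $M$ and $d$ carry over. Put $D=\sum_{F\ne F'}N_{F\cap F'}$, where the sum is over members of $\mathscr F$.

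**Theorem 5 (General upper bound).** *There is a test of level $\alpha$ over $\mathscr N\cap\mathscr M_B$ whose power is at least $1-\alpha$ at every $f\in\mathscr M_B$ with*
$$d(f)^2\ge C\bigg\{\frac{\sqrt N}{n}+\max_{\emptyset\ne\mathscr A\subseteq\mathscr F}\frac{\prod_{F\in\mathscr A}(N_F/n)}{\sqrt{N_{\cup\mathscr A}}}+\sqrt{\frac Dn}\bigg\}.$$
*Here $C$ depends only on $B$, $\alpha$ and $q$.*

Suppose that every coordinate has $k$ levels, that $\varepsilon$ is fixed, and that the largest member of $\mathscr F$ has size $r$. Then a sample of order $k^\beta$ suffices, where
$$\beta=\max\{m/2,\ r-1,\ r-r/(2q)\}.$$
The model has of order $k^r$ parameters. Whenever $r>m/2$, it can therefore be tested with polynomially fewer observations than parameters. For the hypothesis of no $m$-factor interaction with $m\ge3$, evaluating the maximum over $\mathscr A$ directly gives $k^{m-3/2}$ observations, against $k^{m-1}$ parameters.

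## 6. Illustrations

**Example 1 (Continued).** The minimax sample size has order $k^{3/2}/\varepsilon^2$. Theorems 2 and 4 apply whenever $n/k^{3/2}\to\infty$. If also $n=o(k^2)$, all but a vanishing fraction of the entries in each observed margin are zero. No estimator of $f$ is then uniformly consistent, even under the null, yet the test has the exact local power of Theorem 4.

**Example 2 (Continued).** The order is $\sqrt K/\varepsilon^2+K^{3/4}/\varepsilon$. Heterogeneity can be detected when most strata are empty. The unknown stratum margins raise the order exactly when $K\varepsilon^4\to\infty$.

**Example 3 (Continued).** The order is $k/\varepsilon^2$. For fixed $\varepsilon$, a constant number of observations per factor level is necessary and sufficient, although the unknown design has $k^2$ parameters.

## 7. Concluding remarks

We have determined the minimax sample size for testing no three-factor interaction in tables of every shape with comparable cell probabilities, and the exact local power under (3). Three limitations remain.

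1. The construction uses the bound $B$, and we have not optimized the dependence on it. We make no claim for tables with very unequal cell probabilities.
2. When (3) fails, our test is optimal in order but its cutoff is conservative.
3. Theorem 5 is only an upper bound, and we do not have a polynomial-time algorithm for its nuisance estimator. We have not proved that the exponent $m-3/2$ is sharp for $m\ge4$.

## Appendix A: Auxiliary lemmas

For a random function $\zeta$ on a finite product set, let
$$\kappa(\zeta)=\big[\operatorname{avg}_{x,x'}\operatorname{Cov}\{\zeta(x),\zeta(x')\}^2\big]^{1/2}.$$
This is the Hilbert–Schmidt norm of its covariance, and it is subadditive over uncorrelated summands. For independent centered $\zeta,\zeta'$ and fixed $h$, the Cauchy–Schwarz inequality gives
$$E\langle h,\zeta\rangle^2\le\kappa(\zeta)\|h\|^2,\qquad E\langle\zeta,\zeta'\rangle^2\le\kappa(\zeta)\kappa(\zeta').\tag{A.1}$$

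Call a random function of $x_F$ an *$(F,\sigma^2)$-noise* if its values are centered, uncorrelated and of variance at most $\sigma^2$. For a subsample of size $\nu$ and a fixed function $w$, a direct calculation shows that $\mathsf A_F\{w(\hat f-f)\}$ is an $(F,\,B\|w\|_\infty^2N_F/\nu)$-noise.

**Lemma A.1 (Products of noises).** *Let $\xi_l$ be independent $(F_l,\sigma_l^2)$-noises. Put $U=\bigcup_lF_l$, $\sigma^2=\prod_l\sigma_l^2$ and $\zeta=w\prod_l\xi_l$, with $w$ fixed. Then, for every $F$,*
$$\kappa(\zeta)\le\frac{\|w\|_\infty^2\sigma^2}{\sqrt{N_U}},\qquad E\|\mathsf A_F\zeta\|^2\le\frac{\|w\|^2\sigma^2}{N_{U\setminus F}}.$$

*Proof.* By independence,
$$|E\zeta(x)\zeta(x')|\le\tfrac12\sigma^2\{w(x)^2+w(x')^2\}\,1\{x_U=x'_U\}.$$
For the first bound, square and average over all pairs. For the second, average over pairs with $x_F=x_F'$. ∎

**Lemma A.2 (Second-order test).** *Suppose that, given training data, $\hat h$ and $\hat h'$ are independent and identically distributed with mean $h$ and $\kappa(\hat h)\le v$, where $v$ is deterministic. Reject when $T=\langle\hat h,\hat h'\rangle>3v/\alpha$. The rejection probability is at most $\alpha$ if $E\|h\|^2\le v$. It is at least $1-\alpha$ if $\|h\|^2\ge12v/\alpha$ almost surely.*

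*Proof.* By (A.1), $T$ has conditional mean $\|h\|^2$ and conditional variance at most $2v\|h\|^2+v^2$. In the first case $E|T|\le v+\sqrt3\,v<3v$, and Markov's inequality applies. In the second, Chebyshev's inequality gives $P(T\le\|h\|^2/2)\le\alpha$. ∎

The next lemma uses stochastic approximation with geometrically growing batches, as in Friedlander and Schmidt (2012).

**Lemma A.3 (Iteration).** *Let $W$ be a space of tables with an inner product $\langle\cdot,\cdot\rangle_*$ whose norm is within constant factors of $\|\cdot\|$. Let $t^*\in W$ satisfy $\|t^*\|\lesssim1$. Suppose that $G:W\to W$ satisfies*
$$\langle t-t^*,G(t)\rangle_*\gtrsim\|t-t^*\|^2,\qquad\|G(t)\|\lesssim\|t-t^*\|.$$
*Let $\delta(\nu)=D_0/\nu+N/\nu^2$ with $D_0\le\sqrt N$. Suppose that a subsample of size $\nu$ yields an unbiased $W$-valued estimator $\hat G(t)$ with*
$$E\|\hat G(t)-G(t)\|^2\lesssim(1+\|t-t^*\|^2)\,\delta(\nu).$$
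*Then a sample of size $n$ yields an estimator $\hat t\in W$ with $E\|\hat t-t^*\|^2\lesssim\delta(n)$, using $O(\log(2+n))$ evaluations of $\hat G$. Knowledge of $\langle\cdot,\cdot\rangle_*$ is not required.*

*Proof.* Start from $t_0=0$ and set $t_r=t_{r-1}-\gamma\hat G(t_{r-1})$, using at step $r$ a fresh subsample of size $\nu_r\ge\sqrt N$. Put $E_r=E\|t_r-t^*\|_*^2$. Since $\delta(\nu_r)\le2$, expanding the square gives
$$E_r\le(1-2c\gamma+C\gamma^2)E_{r-1}+C\gamma^2\delta(\nu_r).$$
Fix $\gamma$ small enough that the first coefficient is at most $\rho^3$ for a constant $\rho\in(0,1)$.

Let $R\ge0$ be the smallest integer with $(1-\rho)\rho^Rn<\sqrt N$. Take $\nu_r=(1-\rho)\rho^{R-r}n$ for $1\le r\le R$. These sizes are at least $\sqrt N$ and sum to at most $n$. Moreover, $\delta(\nu_{R-j})\lesssim\rho^{-2j}\delta(n)$ and $\rho^{3R}\le\rho^{2R}\lesssim N/n^2$. Hence
$$E_R\lesssim\rho^{3R}+\delta(n)\sum_{j\ge0}\rho^{3j-2j}\lesssim\delta(n),$$
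and we take $\hat t=t_R$. ∎

## Appendix B: Proofs

List the members of $\mathscr F$ as $F_1,\dots,F_q$, and put $\Pi_l=\mathsf A_{F_l}\prod_{j<l}(\mathrm{Id}-\mathsf A_{F_j})$. The operators $\mathsf A_F$ are commuting orthogonal projections. Hence the $\Pi_l$ are mutually orthogonal projections that sum to the projection onto $V$. The function $\Pi_lu$ depends only on $x_{F_l}$, and
$$\|\Pi_lu\|_\infty\le2^{q-1}\|u\|_\infty,\qquad\sum_{F\in\mathscr F}\|\mathsf A_Fu\|^2\ge\|u\|^2\quad(u\in V).\tag{B.1}$$

### Proofs for Section 2

**Proof of Lemma 1.** Since $sM\in\mathscr N$, we have $\|h_s\|\ge d(f)$. Under the null, $s_0=f/M\in\mathscr N$ and $h_s=(s_0-s)M$.

Next,
$$h_\theta=e^{-\theta}(\mathsf A_3g)\big\{f-e^\theta(\mathsf A_{13}g)(\mathsf A_{23}g)/\mathsf A_3g\big\}.$$
The leading factor is bounded below and the subtracted table lies in $\mathscr N$, so $\|h_\theta\|\gtrsim d(f)$.

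Under the null, $\log f-\theta_0$ is the sum of a function of $(i,z)$ and a function of $(j,z)$. It follows that $h_{\theta_0}=0$. The map $\theta\mapsto h_\theta$ is Lipschitz in $\|\cdot\|$, because all factors are bounded and averaging is a contraction. ∎

**Proof of Proposition 1(a).** Assume $\mathscr H_0$ and put $t^*=-\log s_0\in V$. Let $\psi(u)=e^{-u}$ on $[-L,L]$, continued along its tangent lines outside this interval. Then $f=M\psi(t^*)$, and $-\psi'$ lies in $[B^{-4},B^4]$. For $t\in V$, define
$$G(t)=\sum_{F\in\mathscr F}\Big[1-\mathsf A_F\Big\{\psi(t)\prod_{F'\ne F}f_{F'}\Big\}\Big]=\sum_{F\in\mathscr F}\frac{\mathsf A_F\{f-M\psi(t)\}}{f_F}.$$
The first expression will be used for estimation and the second for analysis.

Write $e=t-t^*$. By the mean value theorem, $f-M\psi(t)=\lambda e$ for a table $\lambda$ with values in $[B^{-7},B^7]$. Thus
$$G(t)=Q(\lambda e),\qquad Q=\sum_F\mathsf A_Ff_F^{-1}\mathsf A_F.$$
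The operator $Q$ is self-adjoint, maps into $V$ and vanishes on $V^\perp$. By (B.1), its eigenvalues on $V$ lie in $[1/B,3B]$. With $\langle u,u'\rangle_*=\langle u,Q^{-1}u'\rangle$ on $V$, we obtain
$$\langle e,G(t)\rangle_*=\langle e,\lambda e\rangle\ge B^{-7}\|e\|^2,\qquad\|G(t)\|\le3B^8\|e\|.$$

Define $\hat G(t)$ by inserting in the first expression margins estimated from three independent subsamples of size $\nu/3$. This estimator is unbiased and lies in $V$. The error in its $F$-th summand consists of two terms with one noise each and one term with two noises. Their weights satisfy $\|w\|^2\lesssim1+\|e\|^2$.

For $F=12$, Lemma A.1 bounds the mean squared norms of these terms by constant multiples of $\|w\|^2$ times
$$\frac{IK}{\nu K}=\frac I\nu,\qquad\frac{JK}{\nu K}=\frac J\nu,\qquad\frac{IK\cdot JK}{\nu^2K}=\frac N{\nu^2}.$$
The bounds for the other two summands follow by permuting $I,J,K$. So Lemma A.3 applies with $D_0=K\le\sqrt N$, and yields an estimator $\hat t$.

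Finally, truncate each $\Pi_l\hat t$ to $[-4L,4L]$, and let $\tilde t\in V$ be the sum of the three truncated functions. By (B.1), each $\Pi_lt^*$ takes values in this interval, so $\|\tilde t-t^*\|\le3\|\hat t-t^*\|$. The estimator $\hat s=e^{-\tilde t}$ has the required properties. ∎

**Proof of Proposition 1(b).** Let $W$ be the space of $I\times J$ arrays with zero row and column means. For $(i,j,i',j')$, set
$$\Delta\theta=\theta(i,j)+\theta(i',j')-\theta(i,j')-\theta(i',j),$$
$$H_1=\operatorname{avg}_zf(i,j,z)f(i',j',z),\qquad H_2=\operatorname{avg}_zf(i,j',z)f(i',j,z).$$
Under $\mathscr H_0$, we have $H_1=e^{\Delta\theta_0}H_2$ and $|\Delta\theta_0|\le L$. Let $\varphi(u)=e^{u/2}$ on $[-L,L]$, continued along its tangent lines. Define
$$\Gamma(\theta)=H_2\,\varphi(\Delta\theta)-H_1\,\varphi(-\Delta\theta),\qquad G(\theta)(i,j)=\operatorname{avg}_{i',j'}\Gamma(\theta).$$

Then $\Gamma(\theta_0)=0$. With $e=\theta-\theta_0\in W$, it follows that $\Gamma(\theta)=\lambda\,\Delta e$ for a function $\lambda$ bounded above and below by positive constants. Interchanging $i$ with $i'$, or $j$ with $j'$, changes the sign of $\Gamma$. Hence $G(\theta)\in W$. Since $\operatorname{avg}(\Delta e)^2=4\|e\|^2$, we also have
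$$\langle e,G(\theta)\rangle=\tfrac14\operatorname{avg}\{\lambda(\Delta e)^2\}\gtrsim\|e\|^2,\qquad\|G(\theta)\|\lesssim\|e\|.$$

To estimate $G$, take the two factors in each of $H_1,H_2$ from two independent subsamples of size $\nu/2$, and project the result onto $W$. Apply Lemma A.1 on the space of quintuples $(i,j,i',j',z)$, retaining the coordinates $(i,j)$. Each noise has variance $\lesssim N/\nu$, and the weights satisfy $\|w\|^2\lesssim1+\|e\|^2$.

Up to this last factor, the terms arising from $H_1$ contribute $IJ/\nu$, $1/\nu$ and $N/\nu^2$. Those arising from $H_2$ contribute $I/\nu$, $J/\nu$ and $N/\nu^2$. Lemma A.3 therefore applies with $D_0=IJ\le\sqrt N$. Truncating its output to $[-L,L]$ does not increase the error. ∎

### Proofs for Sections 3 and 4

**Proof of Theorems 1 and 3(a).** Condition on the nuisance estimate, and let $h$ be $h_{\hat s}$ or $h_{\hat\theta}$. Expanding $\hat h-h$ gives a sum of uncorrelated products of noises with bounded weights. We bound each term by Lemma A.1, for arbitrary $f\in\mathscr M_B$.

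Suppose that $K\le IJ$. The error in $\hat f^{(1)}$ contributes $\sqrt N/n$. Any two members of $\mathscr F$ cover all three coordinates and satisfy $N_FN_{F'}\le NK$. The terms with one, two and three noisy margins therefore contribute at most constant multiples of
$$\frac{\sqrt{JK}}n,\qquad\frac{K\sqrt N}{n^2},\qquad\frac{N^{3/2}}{n^3}.\tag{B.2}$$

Suppose that $K>IJ$. Each term with one noise contributes $\lesssim\sqrt N/n$. The two terms with two noises contribute
$$\frac{(N/n)(K/n)}{\sqrt N}=\frac{(IK/n)(JK/n)}{\sqrt N}=\frac{K\sqrt N}{n^2}.$$

In both cases, $\kappa(\hat h)\le v_n$ for $n\ge\sqrt N$ and $C_B$ large enough. Under the null, Lemma 1 and Proposition 1 give $E\|h\|^2\le v_n$, after enlarging $C_B$. If $d(f)\ge\varepsilon$ and $n\ge Cn^*(\varepsilon)$ with $C$ large, Lemma 1 gives $\|h\|^2\ge12v_n/\alpha$. Both claims follow from Lemma A.2. ∎

**Proof of Theorem 3(b).** It suffices to find priors on the null and on the alternative whose mixture laws are at total variation distance less than $1-2\alpha$.

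Group the levels of each coordinate into pairs, leaving at most one singleton. Label the two members of each pair by $\pm1$ and the singleton by $0$. Denote the labels of a cell by $(s,t,r)$. A *block* is a product of three pairs, and there are between $N/27$ and $N/8$ blocks.

For $h\in\mathscr N$, the contrast $\sum str\log h$ over any block is zero. Suppose that $1/2\le f\le3/2$ and that the contrast of $\log f$ is at least $\eta\in(0,1)$ in absolute value on every block. Then each block contains a cell where $|\log f-\log h|\ge\eta/8$. Hence
$$d_1(f)\gtrsim\eta.\tag{B.3}$$

*Case 1: the first term of (1) is the larger.* Take $f\equiv1$ under the null. Under the alternative, take $f=1+\rho\,\omega\,str$, with an independent random sign $\omega$ for each block. By (B.3), $d_1(f)\ge\varepsilon$ when $\rho$ is a large constant multiple of $\varepsilon$. Also, $f\in\mathscr M_B$ if $\varepsilon_0$ is small. The second moment of the likelihood ratio is at most
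$$\cosh(8n\rho^2/N)^{N/8}\le\exp(4n^2\rho^4/N).$$
This is arbitrarily close to one when $c$ is small.

*Case 2: the second term is the larger.* Then $N^{1/4}\le\varepsilon K^{1/2}$, so $n\le K$ provided $c\le1/2$. Put $f=1$ on the unpaired stratum, if there is one. On each pair of strata, independently, put
$$f=1+s\sigma X+tr\tau X'+str\,\sigma\tau X''.$$
Here $\sigma$ is an independent random sign for each row group, $\tau$ is an independent random sign for each column group, and $(X,X',X'')$ is common to the pair of strata.

Fix $\delta=\frac14\min(1/2,1-1/B)$ and $\gamma\in(0,1/25]$. Under both priors, each of $X$ and $X'$ is uniform on $\{0,\delta\}$.

- Under the null, $P(X=X'=\delta)=(1-\gamma)/4$ and $X''=XX'$. Then $f=(1+s\sigma X)(1+tr\tau X')$ lies in $\mathscr N$.
- Under the alternative, $X$ and $X'$ are independent and $X''=(1-\gamma)XX'+\frac12\delta^2\sqrt{\gamma(1-\gamma)}\,\omega$, where $\omega$ is an independent random sign.

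In both cases $|f-1|\le4\delta$, so $f\in\mathscr M_B$. Under the alternative, $|X''-XX'|\ge\delta^2\sqrt\gamma/4$. The contrast of $\log f$ on a block equals
$$\pm2\log\frac{(1+X'')^2-(X+X')^2}{(1-X'')^2-(X-X')^2},$$
and the numerator and denominator differ by $4(X''-XX')$. By (B.3), $d_1(f)\ge\varepsilon$ when $\gamma$ is a large constant multiple of $\varepsilon^2$.

Under either prior, a pair of strata receives a Poisson number $\ell$ of observations with mean $2n/K\le2$. Given $\ell$ and $(X,X',X'')$, the density of these observations relative to the uniform law is
$$\Lambda=E_{\sigma,\tau}\prod_{l=1}^\ell f(x_l).$$
Let $\Lambda_0$ and $\Lambda_1$ be its averages under the two priors. In the expansion of $\Lambda$, a term survives only if each sign $\sigma$ and each sign $\tau$ occurs an even number of times. This has two consequences.

First, if $\ell\le3$, the only surviving monomials are $1$, $X^2$, $X'^2$, $X''^2$ and $XX'X''$. The last two have mean $\delta^4(1-\gamma)/4$ under both priors, and the laws of $X$ and of $X'$ agree. So $\Lambda_0=\Lambda_1$.

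Second, if no two observations share a row group, then $\Lambda$ depends only on $X'$, and again $\Lambda_0=\Lambda_1$. The same holds for column groups. Under the uniform law, the probability that both kinds of coincidence occur is at most $\ell^4/(IJ)$.

In general, the two laws of $(X,X')$ differ by $\gamma/2$ in total variation. Given $(X,X')$, the first two moments of $X''-XX'$ are $O(\gamma)$. Every factor of the product lies in $[1/2,3/2]$. A second-order Taylor expansion in $X''$ therefore gives $|\Lambda_1-\Lambda_0|\lesssim\gamma\ell^22^\ell$, while $\Lambda_0\ge2^{-\ell}$. The chi-square divergence for one pair of strata is thus
$$\lesssim\frac{\gamma^2}{IJ}\sum_{\ell\ge4}\frac{(2n/K)^\ell}{\ell!}\,\ell^8\,8^\ell\lesssim\frac{\gamma^2n^4}{IJK^4}.$$
Summing over the independent pairs bounds the Kullback–Leibler divergence by a constant multiple of $\varepsilon^4n^4/(NK^2)$. This is arbitrarily small when $c$ is small, and Pinsker's inequality completes the proof. ∎

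**Proof of Theorems 2 and 4(a).** Put $v=\sqrt N/n$, $h=h_{\hat s}$, $\xi=\hat f-f$ and $\zeta_l=\hat p_l-\hat sM$. Then
$$U_n=\|h\|^2+W_n+2\langle h,\xi\rangle-\langle h+\xi,\zeta_1+\zeta_2\rangle+\langle\zeta_1,\zeta_2\rangle,$$
where
$$W_n=\frac1{N\mu^2}\sum_x\big[\{Y_0(x)-\mu f(x)\}^2-Y_0(x)\big].$$

Condition on $\hat s$. We have $I^{-1/2}\le K/\sqrt N\le\tau_n$ and $K/n\le\tau_n^2$. Applying (B.2) with sample size $\pi_nn/7$ therefore gives
$$\kappa(\zeta_l)\lesssim v\,(\tau_n/\pi_n+\tau_n^2/\pi_n^3)=o(v).$$
Also, $\kappa(\xi)\lesssim v$ and $E\langle h,\xi\rangle^2\le B\|h\|^2/n_0=o(v)\|h\|^2$. By (A.1), uniformly over $\mathscr M_B$,
$$U_n=\|h\|^2+W_n+o_P(\|h\|^2+v).\tag{B.4}$$

If $Y$ is Poisson with mean $\lambda$, then $(Y-\lambda)^2-Y$ has mean zero, variance $2\lambda^2$ and fourth moment $O(\lambda^2+\lambda^4)$. Hence $\operatorname{Var}W_n=2N\|f\|^2/n_0^2$. The Lyapunov ratio of $W_n$ is $O(N/n^2+1/N)\to0$, so $W_n$ is asymptotically normal. Similarly, $S_n^2$ has mean $\|f\|^2$ and variance $O(N/n^2+1/n)\to0$.

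Under the null, Lemma 1 and Proposition 1 give $E\|h\|^2\lesssim v\tau_n/\pi_n^2=o(v)$. Together with (B.4), this proves Theorem 2. For arbitrary $f$, inserting $\|h\|^2\ge d(f)^2$ in (B.4) proves Theorem 4(a). ∎

**Proof of Theorem 4(b).** We use the random-sign prior of Ingster and Suslina (2003). Fix $\eta\in(0,1)$ and put $\rho=(1+\eta)\varepsilon_n/\|f_n\|$, which tends to zero. Let $f=f_n(1+\rho\omega)$, with an independent random sign $\omega(x)$ in each cell. Then $\|f-f_n\|\le2\varepsilon_n$, and $f\in\mathscr M_B$ for large $n$.

We first bound $d(f)$ from below. Every $h\in\mathscr N$ equals $f_ne^u$ for some $u\in V$. Let $c_u$ be $(e^u-1)/\rho$ truncated to $[-1,1]$. Then
$$\|f-h\|^2\ge\rho^2\big\{\|f_n\|^2-2\mathsf A(f_n^2\omega c_u)\big\},\qquad c_u=-1+\int_{-1}^11\{u>\log(1+\rho y)\}\,dy.$$
The space $V$ contains the constants and has dimension $p\le3N/I=o(N)$. By Sauer's lemma, there are at most $(eN/p)^p=e^{o(N)}$ sets of the form $\{u>0\}$ with $u\in V$. Hoeffding's inequality and a union bound over these sets give $\sup_u|\mathsf A(f_n^2\omega c_u)|=o_P(1)$. Thus $d(f)\ge\varepsilon_n$ with prior probability tending to one.

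Next, put $\lambda_x=nf_n(x)/N$. The likelihood ratio of the mixture against $f_n$ is $\prod_xL_x$, where
$$L_x=\tfrac12\sum_{\omega=\pm1}e^{-\lambda_x\rho\omega}(1+\rho\omega)^{Y(x)}=1+\tfrac12\rho^2\big[\{Y(x)-\lambda_x\}^2-Y(x)\big]+r_x.$$
Under $f_n$, the remainder $r_x$ is centered. Since $\lambda_x\rho^2=O(N^{-1/2})$, its variance is
$$\cosh(\lambda_x\rho^2)-1-\lambda_x^2\rho^4/2=O(N^{-2}).$$
By the Lyapunov bound in the preceding proof, the array $L_x-1$ satisfies Lindeberg's condition. Its total variance tends to $c_\eta^2$, where $c_\eta=(1+\eta)^2c$. Therefore $\sum_x\log L_x$ converges in distribution to a normal variable with mean $-c_\eta^2/2$ and variance $c_\eta^2$.

The Neyman–Pearson lemma and Le Cam's third lemma bound the average power by $\Phi(c_\eta-z_\alpha)+o(1)$. Letting $\eta\to0$ completes the proof. ∎

### Proof for Section 5

**Proof of Theorem 5.** In this proof, constants may also depend on $q$. Put $b=B^{2^{q-1}}$, and let $\mathscr P$ be the set of tuples $a=(a_F)_{F\in\mathscr F}$ in which $a_F$ is a function of $x_F$ with values in $[1/b,b]$. By (B.1), every null table equals $\prod_Fa^0_F$ for some $a^0\in\mathscr P$. Define
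$$T_F^a=\mathsf A_F\prod_{F'\ne F}a_{F'},$$
so that $f_F=a^0_FT_F^{a^0}$ under the null.

Let $\mathscr U_F$ be the set of products $\prod_{F'\ne F}u_{F'}(x_{F\cap F'})$ with $|u_{F'}|\le1$. For a function $g$ of $x_F$, put $\|g\|_F=\sup_{u\in\mathscr U_F}|\langle g,u\rangle|$. This is a version of the cut norm of Frieze and Kannan (1999). Fixing the coordinates outside $F$ shows that
$$\Big|\mathsf A\Big\{g\prod_{F'\ne F}w_{F'}(x_{F'})\Big\}\Big|\le\|g\|_F\prod_{F'\ne F}\|w_{F'}\|_\infty.\tag{B.5}$$
The same argument shows that $T_F^a\in b^{q-1}\operatorname{conv}\mathscr U_F$.

Using a subsample of size $n/2$, let $\hat a$ minimize $\max_F\|\hat f_F/T_F^a-a_F\|_F$ over $\mathscr P$. Set $\hat s=1/\prod_FT_F^{\hat a}$, which lies in $\mathscr N$ and is bounded above and below. Define
$$\Xi=\max_F\sup_{a\in\mathscr P}\|(\hat f_F-f_F)/T_F^a\|_F.$$

*Step 1: under the null, $\|h_{\hat s}\|^2\lesssim\Xi$.* Put $\bar a_F=f_F/T_F^{\hat a}$ and $\bar f=\prod_F\bar a_F=\hat sM$. The criterion is at most $\Xi$ at $a^0$, so $\|\bar a_F-\hat a_F\|_F\le2\Xi$. The functions $w_F=\log(a_F^0/\bar a_F)$ are bounded, and
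$$\|f-\bar f\|^2\lesssim\langle f-\bar f,\log f-\log\bar f\rangle=\sum_F\mathsf A\Big\{w_F\bar a_F\Big(\prod_{F'\ne F}\hat a_{F'}-\prod_{F'\ne F}\bar a_{F'}\Big)\Big\}.$$
The equality uses $f_F=\bar a_FT_F^{\hat a}$. Telescope each difference of products and apply (B.5). The right-hand side is then $\lesssim\Xi$.

*Step 2: $E\Xi\lesssim\sqrt{D/n}$.* Subtracting an independent copy of the counts gives
$$E\Xi\lesssim\frac1n\sum_FE\sup_{u\in\mathscr U_F,\,a\in\mathscr P}\Big|\sum_{l\le n'}\epsilon_l\,\frac{u(X_l)}{T_F^a(X_l)}\Big|.$$
Here the $\epsilon_l$ are independent random signs, and the $X_l$ are the points of a Poisson sample with $En'\le Bn$.

The class $\mathscr U_F$ lies in the convex hull of at most $2^D$ sign-valued functions. Given the points, its Rademacher average is therefore $\lesssim\sqrt{n'D}$, and so is that of $\{T_F^a:a\in\mathscr P\}$. By the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12), composition with a $\lambda$-Lipschitz map that vanishes at zero multiplies such an average by at most $2\lambda$. Apply this first to a Lipschitz extension of $T\mapsto1/T$ from the range of $T_F^a$. Then apply it to the squares in
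$$4u/T=(u+1/T)^2-(u-1/T)^2,$$
whose arguments are bounded. This proves the claim.

*Step 3: the test.* From $2(q+1)$ further subsamples of equal size, form two copies of $\hat h=\hat f-\hat s\prod_F\hat f_F$, with each factor taken from its own subsample. Lemma A.1 bounds $\kappa(\hat h)$ by a constant multiple of the first two terms in the statement of the theorem. Steps 1 and 2 bound $E\|h_{\hat s}\|^2$ under the null by a constant multiple of the third. For every $f$, we have $\|h_{\hat s}\|\ge d(f)$ because $\hat sM\in\mathscr N$. The result follows from Lemma A.2. ∎
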